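\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\TH}{TH}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\cpsd}{\mathcal{CS}_+}
\newcommand{\me}{\mathrm{me}}
\newcommand{\T}{\intercal}
\newcommand{\pX}{\mathsf{X}}
\newcommand{\pY}{\mathsf{Y}}
\newcommand{\pZ}{\mathsf{Z}}

\title{Capacities of Strong and Weak Conic Homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Over the completely positive semidefinite cone, strong and weak conic homomorphisms are the quantum and the entanglement-assisted homomorphisms. These relations were recently shown to differ. We show that they also define different Shannon capacities, disproving the conjecture that projective measurements on maximally entangled states achieve the entanglement-assisted zero-error capacity. Each of the two restrictions costs rate: general measurements on a maximally entangled state can beat the real Haemers bound, and general states can beat every protocol that uses a maximally entangled state. We also determine which pure states achieve the capacity of every channel, given an unlimited supply of copies. They are exactly those with at least two distinct nonzero Schmidt coefficients.
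\end{abstract}

\section{Introduction}

A homomorphism from $K_m$ to the complement of a graph $X$ is a way of sending one of $m$ messages, without error, through a channel whose confusability graph is $X$. In~\cite{Rob}, Roberson expressed the existence of a homomorphism as a conic feasibility program, in a strong form and a weak form. He showed that the two forms agree over the completely positive cone, and also over the doubly nonnegative cone. Over the completely positive semidefinite cone $\cpsd$, the strong form gives the quantum homomorphisms of~\cite{MR} and the weak form gives the entanglement-assisted homomorphisms of~\cite{BBLPS,CMRSSW}. He asked whether these agree as well. In terms of communication, the question is whether projective measurements on a maximally entangled state always suffice.

The answer was recently found to be no. Following Lalonde's work on nonlocal games~\cite{Lal}, Man\v{c}inska~\cite{Man} gave a channel which carries ten messages in a single use with a suitable state, but at most nine with a maximally entangled one. A gap in a single use need not persist when the channel is used many times, and so this leaves open whether the two relations define the same capacity. Li and Zuiddam~\cite{LZ}, following~\cite{MR}, record the conjecture that they do. They proved that the real and complex Haemers bounds are upper bounds on the smaller capacity, and left open whether these are monotone under entanglement-assisted homomorphisms. They deduced that this conjecture is incompatible with a second one, that the larger capacity always equals the Lov\'asz theta function. Li~\cite{Li} has now refuted the second conjecture.

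Here we refute the first. We show that each of the two restrictions, to projective measurements and to maximally entangled states, can lower the rate of communication by a constant factor. In particular, the gap of one message in~\cite{Man} becomes a polynomial gap which survives regularization. We also show that the Haemers bounds are not monotone. It is then natural to ask which state should be used in place of a maximally entangled one, and we answer this completely: any pure state whose nonzero Schmidt coefficients are not all equal will do. This contrasts with bounded-error communication complexity, where maximally entangled states are universal~\cite{CH}.

Our main tool converts a calculation in the algebra of the Mermin--Peres magic square into a triangular matrix of small rank, and then into a Haemers matrix for a suitable graph power. Several ingredients come from earlier work. The use of one-sided zero patterns in rank bounds comes from the study of Sperner capacity~\cite{CFGLS,Alon}. The combination of two upper bounds by a geometric mean is in the spirit of Vrana~\cite{Vrana}. Our second example is modelled on the flagged magic square of~\cite{Man}. A rank inequality for the magic square was played against a non-uniform state by Mghirbi and Douglas~\cite{MD}, in order to separate the projective rank from a simulation cost.

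\section{Codes and Capacities}

We write $x \simeq x'$ if the vertices $x$ and $x'$ are equal or adjacent. Thus $(x,y) \simeq (x',y')$ in the strong product $X \boxtimes Y$ exactly when $x \simeq x'$ and $y \simeq y'$.

\begin{definition}
A \emph{code} for $X$ with $m$ messages consists of complex positive semidefinite matrices $\rho \ne 0$ and $\rho_{ix}$, for $i \in [m]$ and $x \in V(X)$, such that
\[\sum_x \rho_{ix} = \rho \text{ for all } i, \qquad \rho_{ix}\rho_{jx'} = 0 \text{ if } i \ne j \text{ and } x \simeq x'.\]
We say that $\rho$ \emph{supports} the code. The code is \emph{flat} if $\rho = I$, and \emph{projective} if moreover every $\rho_{ix}$ is a projector.
\end{definition}

Up to scaling, $\rho$ is the receiver's half of the shared pure state~\cite{CLMW}. Flat codes are therefore those which use a maximally entangled state, with arbitrary measurements. In the language of~\cite{Rob}, a code exists if and only if $K_m$ has a weak $\cpsd$-homomorphism to $\overline{X}$, and a projective code exists if and only if it has a strong one.

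Let $\alpha_q(X) \le \alpha_\me(X) \le \alpha^*(X)$ be the largest numbers of messages in a projective, a flat, and an arbitrary code. The corresponding capacities are
\[c_q(X) = \sup_\ell \alpha_q(X^{\boxtimes \ell})^{1/\ell},\]
and likewise $c_\me(X)$ and $c^*(X)$. The Kronecker product of codes is a code for the strong product, so these suprema are limits, and each capacity satisfies $c(X^{\boxtimes \ell}) = c(X)^\ell$. It is known that $c^*(X) \le \vartheta(X)$~\cite{Beigi,DSW}.

A real matrix $M$ indexed by $V(X)$ \emph{fits} $X$ if $M_{x,x'} = 0$ whenever $x \not\simeq x'$. The Haemers bound $\Hb(X)$ is the least rank of a fitting matrix with unit diagonal~\cite{Hae}.

\begin{theorem}\label{thm:main}
There are graphs $X$ and $Y$ such that
\begin{enumerate}
\item $c_q(X) \le \Hb(X) < \alpha_\me(X) = c_\me(X) = \vartheta(X)$;
\item $c_\me(Y) < \alpha^*(Y) = c^*(Y) = \vartheta(Y)$.
\end{enumerate}
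\end{theorem}

Taking strong powers, we obtain $\delta > 0$ and graphs of arbitrarily large capacity with $\alpha_\me \ge c_q^{1+\delta}$, and others with $\alpha^* \ge c_\me^{1+\delta}$. The complex and fractional Haemers bounds are at most $\Hb$, and equal $m$ on $\overline{K_m}$. So by (1), none of these bounds is monotone under entanglement-assisted homomorphisms of the complements.

Now fix a positive semidefinite matrix $\sigma \ne 0$. Define $c_\sigma(X)$ in the same way as $c^*(X)$, but allow only codes supported by $\sigma^{\otimes K}$ for some $K$. This is the capacity when the parties share unlimited copies of a pure state whose reduced state is proportional to $\sigma$.

\begin{theorem}\label{thm:universal}
We have $c_\sigma(X) = c^*(X)$ for all graphs $X$ if and only if $\sigma$ has at least two distinct nonzero eigenvalues.
\end{theorem}

\section{Two Upper Bounds}

Let $(E_{ix})$ be a flat code for $X$ with $m$ messages in dimension $d$, and let $M$ fit $X$. Define a block matrix $\widehat{M}$ by
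\[\widehat{M}_{ix,jx'} = M_{x,x'} E_{ix}^{1/2}E_{jx'}^{1/2}.\]
It factors through $M \otimes I_d$, and so $\rk \widehat{M} \le d \rk M$. Its blocks with $i \ne j$ vanish, since either $x \simeq x'$ or $M_{x,x'} = 0$. Our first bound is due to Li and Zuiddam~\cite{LZ}.

\begin{lemma}\label{lem:haemers}
For any graph $X$, we have $c_q(X) \le \Hb(X)$.
\end{lemma}
\begin{proof}
If the code is projective and $M$ has unit diagonal, then $\widehat{M}$ is the direct sum of the $E_{ix}$ and has rank $md$. Thus $m \le \rk M$. Now apply this to $M^{\otimes \ell}$, which fits $X^{\boxtimes \ell}$.
\end{proof}

For general flat codes we need to control the size of the entries of $M$. Recall that an \emph{orthonormal representation} of $X$ consists of real unit vectors $y_x$ with $y_x \perp y_{x'}$ whenever $x \not\simeq x'$.

\begin{lemma}\label{lem:flat}
Let $\lambda : V(X) \to \R_{>0}$. Suppose that matrices $M^j$ fitting $X$ and weights $\pi_j \ge 0$ satisfy
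\begin{equation}\label{eq:weights}
\sum_j \pi_j M^j_{x,x} = \lambda(x), \qquad \sum_j \pi_j (M^j_{x,x'})^2 \le \sqrt{\lambda(x)\lambda(x')}
\end{equation}
for all $x,x'$, and put $R = \sum_j \pi_j \rk M^j$. Suppose also that an orthonormal representation and a unit vector $y$ satisfy $1/\lambda(x) \le T \langle y, y_x\rangle^2$ for all $x$. Then $c_\me(X)^2 \le RT$.
\end{lemma}
\begin{proof}
Taking Kronecker products, the hypotheses pass to $X^{\boxtimes \ell}$ with $R^\ell$ and $T^\ell$ in place of $R$ and $T$. So it suffices to show $m^2 \le RT$ for a flat code $(E_{ix})$ with $m$ messages in dimension $d$. Put $a_x = \frac1d \sum_i \tr E_{ix}$, so that $\sum_x a_x = m$.

Let $N$ be a square matrix and $P$ the projector onto its range. Expanding $\|P - N\|_2^2 \ge 0$ gives $\rk N \ge 2\operatorname{Re}\tr N - \|N\|_2^2$. We apply this to each $\widehat{M^j}$ and use~(\ref{eq:weights}) to get
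\[dR \ge 2d\sum_x a_x\lambda(x) - \sum_{i,x,x'} \frac{\lambda(x) + \lambda(x')}{2}\tr(E_{ix}E_{ix'}) = d\sum_x a_x\lambda(x).\]

Next, the matrices $F_i = \sum_x E_{ix} \otimes y_xy_x^\T$ satisfy $0 \preceq F_i \preceq I$, and $F_iF_j = 0$ for $i \ne j$. Hence $\sum_i F_i \preceq I$. Taking the inner product with $\frac1d I \otimes yy^\T$ gives $\sum_x a_x\langle y,y_x\rangle^2 \le 1$, and thus $\sum_x a_x/\lambda(x) \le T$. The Cauchy--Schwarz inequality now gives $m^2 \le RT$.
\end{proof}

To find the orthonormal representation we will use the theta body $\TH(X)$. This is the compact set of all $a \in \R^{V(X)}$ for which there are a real unit vector $\eta$ and vectors $\eta_x$ with
\begin{equation}\label{eq:th}
a_x = \langle \eta,\eta_x\rangle = \|\eta_x\|^2, \qquad \eta_x \perp \eta_{x'} \text{ if } x \sim x'.
\end{equation}
By the duality theorem for the weighted theta function~\cite[Section 9.3]{GLS}, the required vectors $y$ and $y_x$ exist with
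\begin{equation}\label{eq:dual}
T = \max_{a \in \TH(X)} \sum_x a_x/\lambda(x).
\end{equation}

\section{Arrangements}

All of our graphs will be built from the following kind of object.

\begin{definition}
An \emph{arrangement} for $\rho$ is a finite set $V$, partitioned into \emph{blocks} $S_1, \ldots, S_n$, together with nonzero positive semidefinite matrices $\rho_v$ such that $\sum_{v \in S_i}\rho_v = \rho$ for each $i$. We write $v \perp w$ if $\rho_v\rho_w = 0$. The graph $X_k$ has vertex set $V^k$. Two distinct vertices $\mathbf{v}$ and $\mathbf{w}$ are adjacent if $v_s \perp w_s$ for some $s$, or if $v_s$ and $w_s$ lie in the same block for every $s$.
\end{definition}

The $n^k$ products of blocks are cliques covering $X_k$, so $\vartheta(X_k) \le n^k$. Take these cliques as messages, and give the matrix $\rho_{v_1} \otimes \cdots \otimes \rho_{v_k}$ to each vertex $\mathbf{v}$ of the clique and zero to all other vertices. This is a code supported by $\rho^{\otimes k}$. Hence
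\begin{equation}\label{eq:value}
\alpha^*(X_k) = c^*(X_k) = \vartheta(X_k) = n^k,
\end{equation}
and if $\rho = I$ then $\alpha_\me(X_k) = c_\me(X_k) = n^k$ as well.

\subsection{Triangular Matrices}

The advantage of $X_k$ is that a matrix only needs half of the usual zeros to be useful.

\begin{definition}
A real matrix $M$ indexed by $V$ is \emph{triangular} if there is a \emph{height function} $h : V \to \{1, \ldots, |V|\}$ such that elements of equal height lie in the same block, and
\begin{equation}\label{eq:tri}
M_{v,w} = 0 \text{ whenever } h(w) > h(v) \text{ and } v \not\perp w.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:power}
Let $M^1, \ldots, M^k$ be triangular. By replacing some off-diagonal entries of $M^1 \otimes \cdots \otimes M^k$ with zeros, one can obtain a matrix which fits $X_k$ and has rank at most $k|V|\prod_s \rk M^s$.
\end{lemma}
\begin{proof}
Let $h_s$ be a height function for $M^s$ and put $h(\mathbf{v}) = \sum_s h_s(v_s)$. Replace the $(\mathbf{v},\mathbf{w})$ entry with zero whenever $h(\mathbf{v}) \ne h(\mathbf{w})$. The result is a direct sum of at most $k|V|$ principal submatrices of the Kronecker product, which gives the rank bound.

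Suppose that $\mathbf{v} \not\simeq \mathbf{w}$ and that the original entry was nonzero. Then $v_s \not\perp w_s$, and so $h_s(w_s) \le h_s(v_s)$, for all $s$. For some $s$ the two elements lie in different blocks, and there the inequality is strict. Thus $h(\mathbf{w}) < h(\mathbf{v})$ and the entry has been replaced.
\end{proof}

\subsection{The Magic Square}

The Mermin--Peres square~\cite{Mermin,Peres} consists of nine real symmetric $4 \times 4$ matrices, written as Kronecker products of Pauli matrices:
\[\begin{array}{ccc}
\pZ \otimes I & I \otimes \pZ & \pZ \otimes \pZ \\
I \otimes \pX & \pX \otimes I & \pX \otimes \pX \\
\pZ \otimes \pX & \pX \otimes \pZ & \pY \otimes \pY
\end{array}\]
The matrices in a row or column commute. Their product is $I$, except in the last column where it is $-I$. The joint eigenvectors of the rows and columns form six orthonormal bases of $\R^4$, which we call the \emph{magic bases}. Up to sign, their 24 vectors are the $e_i$, the $(e_i \pm e_j)/\sqrt2$, and the $\frac12(1,\pm1,\pm1,\pm1)$. Among them are the two \emph{trines}
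\begin{gather*}
\tfrac{1}{\sqrt2}(e_1 - e_2), \quad \tfrac{1}{\sqrt2}(e_2 - e_3), \quad \tfrac{1}{\sqrt2}(e_3 - e_1) \\
\text{and} \qquad e_4, \quad \tfrac12(1,1,1,-1), \quad -\tfrac12(1,1,1,1).
\end{gather*}
Two vectors of the same trine have inner product $-\frac12$, and vectors of different trines are orthogonal. The sum of $ff^\T$ over the six trine vectors $f$ is $\frac32 I_4$.

We will work in two settings. In the first, $d = 4$ and $\A = M_4(\R)$. In the second, $d = 5$, we add a new unit vector $e_0 \perp \R^4$ to every magic basis, and $\A = \R \oplus M_4(\R)$. In either case let $\Omega$ be the disjoint union of the six bases, and let $\F$ be the free unital real algebra on symbols $[b]$ for $b \in \Omega$. The next lemma is a form of the well known rigidity of the magic square.

\begin{lemma}\label{lem:rigid}
The homomorphism $\F \to \A$ given by $[b] \mapsto bb^\T$ is onto. Its kernel is the ideal generated by the elements $1 - \sum_{b \in B}[b]$ for magic bases $B$, and $[b][b']$ for $b \perp b'$.
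\end{lemma}
\begin{proof}
The map is onto because the entries of the square generate $M_4(\R)$, and it kills the given ideal. So we only need to show that the quotient by this ideal has dimension at most $\dim \A$. In the quotient, the symbols of each basis are orthogonal idempotents which sum to $1$.

Let $d = 4$ and let $P$ be an entry of the square. Let $p$ and $p'$ be the sums of $[b]$ over the $+1$ eigenvectors of $P$ in its row basis and its column basis. Then $p(1-p') = 0 = (1-p)p'$, so $p = p'$. The nine involutions $2p-1$ therefore generate the quotient, and they obey the commutation and product rules of the square.

Call the four upper left ones $a_1,a_2$ (first row) and $a_3,a_4$ (second row). They generate the others, and $a_1,a_4$ both commute with $a_2,a_3$. Computing the lower right entry from its row and from its column gives $a_1a_3a_2a_4 = -a_1a_2a_3a_4$ and $a_3a_1a_4a_2 = -a_3a_4a_1a_2$. Hence $a_2,a_3$ anticommute, as do $a_1,a_4$. The quotient is thus spanned by 16 monomials.

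For $d = 5$, the same argument shows that the six copies of $[e_0]$ coincide. This idempotent annihilates the other symbols on both sides, and they satisfy the previous relations with unit $1 - [e_0]$. So the dimension is at most 17.
\end{proof}

\subsection{Elimination}

We now come to our main tool. Suppose that $r_0$ linear equations with coefficients in $\A$ allow certain unknowns to be eliminated in stages. We will show that this yields a triangular matrix, provided that we add enough magic bases. The point is that each added basis increases the rank by at most one. The method of adding variables resembles Higman's linearization trick~\cite{Hig}.

Let $Z$ be a finite set, partitioned into \emph{stages} $Z_1, Z_2, \ldots$\,. Each $z \in Z$ is given a nonzero subspace $L_z \subseteq \R^d$, and a subset $C_z$ of some magic basis whose vectors are orthogonal to $L_z$. Put $Q_z = I - \sum_{b \in C_z} bb^\T$. For $b \in \Omega$ put $L_b = \R b$. As before, $v \perp w$ means that $L_v \perp L_w$.

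\begin{lemma}\label{lem:elim}
Let $W_{jz} \in \A$ for $j \in [r_0]$ and $z \in Z$. Let $\mu$ be a real matrix indexed by $Z$, with unit diagonal, such that $\mu_{z,z'} = 0$ whenever $z'$ is in a later stage than $z$ and $z \not\perp z'$. Suppose that, for each $z \in Z$ and in every left $\A$-module, the conditions
\begin{gather*}
\sum_{z'} W_{jz'}p_{z'} = 0 \text{ for all } j, \qquad Q_{z'}p_{z'} = p_{z'} \text{ for all } z', \\
p_{z'} = 0 \text{ for all } z' \text{ in an earlier stage than } z
\end{gather*}
imply that $Q_z\sum_{z'}\mu_{z,z'}p_{z'} = 0$.

Then there is a set $V'$, consisting of $Z$ together with $t$ magic bases, with each of the six appearing $t/6 \ge 1$ times, and a matrix $M$ indexed by $V'$ with unit diagonal and $\rk M \le r_0 + t$. The matrix satisfies~(\ref{eq:tri}) for a function $h$ whose level sets are the stages and singletons.
\end{lemma}
\begin{proof}
Let $\mathcal{U}$ be the free left $\F$-module on $Z$, and lift each $W_{jz}$ to $\widetilde{W}_{jz} \in \F$. Let $\mathcal{K}_i$ be the submodule generated by the elements
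\begin{equation}\label{eq:gens}
\Big(1 - \sum_{b \in B}[b]\Big)\xi, \qquad [b][b']\xi, \qquad [b]z, \qquad \sum_z \widetilde{W}_{jz}z, \qquad z'.
\end{equation}
Here $\xi$ is any monomial $[b_1]\cdots[b_s]z$, the basis $B$ is any magic basis, $b \perp b'$ in the second item, $b \in C_z$ in the third, and $z' \in Z_1 \cup \cdots \cup Z_{i-1}$. By Lemma~\ref{lem:rigid}, $\mathcal{U}/\mathcal{K}_i$ is an $\A$-module. So the hypothesis tells us that, for $z \in Z_i$,
\begin{equation}\label{eq:target}
\Big(1 - \sum_{b \in C_z}[b]\Big)\zeta_z \in \mathcal{K}_i, \qquad \text{where } \zeta_z = \sum_{z'}\mu_{z,z'}z'.
\end{equation}
For each $z$, fix an expression for this element as a linear combination of words times generators from~(\ref{eq:gens}). The \emph{length} of an element is the largest number of symbols $[b]$ in any of its monomials. Choose $\ell \ge 1$ at least as large as the length of every term of these expressions and of every $\sum_z \widetilde{W}_{jz}z$.

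Let $U$ be the span of the monomials of length at most $\ell$. For $z \in Z$ put $U_z = \R z$, and for $b \in \Omega$ let $U_b$ be the span of the monomials in $U$ beginning with $[b]$. Then $U$ is the direct sum of these spaces. For $v \in Z \cup \Omega$, write $U_v^\perp$ for the sum of the $U_w$ with $w \perp v$. If there are $t_0$ monomials of length less than $\ell$, then $\dim U_b = t_0$. Put $t = 6t_0$. Let $R \subseteq U$ be spanned by the $t$ elements $(1 - \sum_{b \in B}[b])\xi$ with $\xi$ a monomial of length less than $\ell$, and the $r_0$ elements $\sum_z\widetilde{W}_{jz}z$.

We will construct a basis of $U$ step by step, writing $E$ for the span of the elements chosen so far. A \emph{single step} chooses some $b \in \Omega$ and some $\xi \in U_b \setminus E$ which lies in $R + E + U_b^\perp$. We make single steps for as long as possible, then add all of $Z_1$, then again make single steps for as long as possible, then add $Z_2$, and so on, ending with single steps.

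Consider a moment when no single step is possible. We claim that
\begin{equation}\label{eq:closed}
\text{if $\xi \in R + E + U_b^\perp$ has length less than $\ell$, then $[b]\xi \in E$.}
\end{equation}
Indeed, if $B$ is the basis containing $b$, then
\[[b]\xi = \xi - \Big(1 - \sum_{b' \in B}[b']\Big)\xi - \sum_{b' \in B \setminus \{b\}}[b']\xi \in R + E + U_b^\perp.\]
Since $[b]\xi \in U_b$ and no single step is possible, the claim follows.

Just before $Z_i$ is added, (\ref{eq:closed}) shows that $R + E$ contains every generator in~(\ref{eq:gens}) of length at most $\ell$. It also shows that $R + E$ is closed under left multiplication by symbols, up to length $\ell$. By the choice of $\ell$, the element in~(\ref{eq:target}) lies in $R + E$, and so
\[\zeta_z \in R + E + U_z^\perp \quad \text{for } z \in Z_i.\]
At the end of the process $Z \subseteq E$, and then~(\ref{eq:closed}) gives $E = U$ by induction on length. We have therefore built a basis of $U$ which consists of $Z$ and $t_0$ elements of each $U_b$. We identify this basis with $V'$, and let $h(v)$ be the time at which $v$ was added.

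If $v \in U_b$ was added in a single step, choose $y_v \in R \cap (v + E + U_b^\perp)$. If $v \in Z$, choose $y_v \in R \cap (\zeta_v + E + U_v^\perp)$. In both cases $E$ is the space just before $v$ was added. Let $M_{v,w}$ be the coefficient of $w$ when $y_v$ is written in our basis. The rows of $M$ lie in $R$, so $\rk M \le r_0 + t$. The space $E$ is spanned by basis elements of height less than $h(v)$, and the last summand by basis elements orthogonal to $v$. Together with the conditions on $\mu$, this gives $M_{v,v} = 1$ and~(\ref{eq:tri}).
\end{proof}

\section{Separating the Capacities}

\subsection{Projective Measurements}

The six trine vectors form a measurement which is not projective. We will see that two copies of this measurement can be eliminated with only one equation.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $d = 4$. Let $Z_1, Z_2$ be the two trines and let $Z_3, Z_4$ be second copies of them. Write $f_z$ for the vector of $z$. Put $L_z = \R f_z$, and let $C_z$ be the other three vectors of its magic basis, so that $Q_z = f_zf_z^\T$. We use the single equation
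\[\sum_{c=1}^4\sum_{z \in Z_c} e_cf_z^\T p_z = 0.\]
Put $\mu_{z,z'} = 1/\langle f_z,f_{z'}\rangle$ if $z$ and $z'$ are in the same stage, and $\mu_{z,z'} = 0$ otherwise. For $z \in Z_c$ we have
\[Q_z\sum_{z'}\mu_{z,z'}p_{z'} = \sum_{z' \in Z_c}\mu_{z,z'}Q_zQ_{z'}p_{z'} = \sum_{z' \in Z_c}f_zf_{z'}^\T p_{z'}.\]
This vanishes, as we see by multiplying the equation by $f_ze_c^\T$. So Lemma~\ref{lem:elim} gives a set $V'$ and a matrix $M$ of rank at most $t+1$.

We make $V = V'$ into an arrangement for $I_4$. Each of the $t$ magic bases is a block, with matrices $bb^\T$. The sets $Z_1 \cup Z_2$ and $Z_3 \cup Z_4$ are two further blocks, with matrices $\frac23f_zf_z^\T$. There are $n = t+2$ blocks, and $M$ is triangular because every stage lies within a block. By Lemma~\ref{lem:power},
\[\Hb(X_k) \le k|V|(n-1)^k < n^k\]
for large $k$. Now apply Lemma~\ref{lem:haemers}, equation~(\ref{eq:value}) and the sentence following it.
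\end{proof}

\subsection{Maximally Entangled States}

For the second part we will use the rank bound and the theta function together. The idea is that the former forces a good flat code to put a large weight on $e_0$, while the latter forces this weight to be small.

Let $d = 5$, and put $\Pi_0 = e_0e_0^\T$ and $\Pi = I - \Pi_0$. For a unit vector $f \in \R^4$, let $u(f) = e_0/\sqrt2 + f$. Note that $u(f) \perp u(f')$ when $\langle f,f'\rangle = -\frac12$. For a positive multiple $t$ of 6, let $V_0$ be the arrangement for $\rho = \frac12\Pi_0 + \Pi$ with the following blocks:
\begin{itemize}
\item[(a)] $t/6$ blocks for each magic basis, each consisting of $\frac12\Pi_0$ and the four matrices $bb^\T$ with $b \ne e_0$;
\item[(b)] for each of the six trine vectors $f$, a block consisting of $\frac12u(f)u(f)^\T$, $\frac12u(-f)u(-f)^\T$ and $\Pi - ff^\T$;
\item[(c)] seven blocks, each consisting of $\frac12\Pi_0$ and $\Pi$.
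\end{itemize}
Let $D_0$ consist of all elements of the blocks (a), the first two elements of each block (b), and the element $\Pi$ of each block (c).

\begin{lemma}\label{lem:rank}
For some $t$ there is a triangular matrix $M^0$ for $V_0$, with an injective height function, whose rank is at most $t+8$ and whose diagonal is the indicator of $D_0$.
\end{lemma}
\begin{proof}
Let $(f_{c1},f_{c2},f_{c3})$, for $c \in [4]$, be the two trines and their negatives. Let $Z$ consist of the twelve pairs $(c,j)$ and seven further elements $z_1, \ldots, z_7$. The stages are singletons, with the pairs in lexicographic order followed by the $z_i$.

For $z = (c,j)$, put $L_z = \R u(f_{cj})$ and let $C_z$ be the three vectors orthogonal to $L_z$ in the magic basis of $f_{cj}$. Then $Q_z = \Pi_0 + f_{cj}f_{cj}^\T$. For $z = z_i$, put $L_z = \R^4$ and $C_z = \{e_0\}$, so that $Q_z = \Pi$. Consider the two groups of equations
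\begin{gather}
\Pi_0(p_{c1} - 2p_{c2} - 2p_{c3}) = 0, \qquad \Pi_0(p_{c2} - 2p_{c3}) = 0 \qquad (c \in [4]), \label{eq:flag}\\
\sum_{c,j}e_cf_{cj}^\T p_{cj} = 0, \qquad \Pi p_{z_i} = 0 \qquad (i \in [7]). \label{eq:rest}
\end{gather}
Each group has eight equations. Pair the equations of one group with those of the other, and add each pair. The resulting $r_0 = 8$ equations imply the original sixteen, since we may multiply by $\Pi_0$ or $\Pi$.

Let $\mu$ have unit diagonal and $\mu_{(c,j),(c,l)} = -2$ for $l > j$, with all other entries zero. This is allowed because $u(f_{cj}) \perp u(f_{cl})$. The hypothesis of Lemma~\ref{lem:elim} is immediate for $z = z_i$. For $z = (c,j)$ we may assume that $p_{cl} = 0$ for $l < j$. Using $p_{cl} = Q_{(c,l)}p_{cl}$ and $\langle f_{cj},f_{cl}\rangle = -\frac12$, we get
\[Q_z\Big(p_{cj} - 2\sum_{l>j}p_{cl}\Big) = \Pi_0\Big(p_{cj} - 2\sum_{l>j}p_{cl}\Big) + \sum_{l=1}^3 f_{cj}f_{cl}^\T p_{cl}.\]
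The first term vanishes by~(\ref{eq:flag}), where for $j = 3$ we use $p_{c2} = 0$. The second vanishes on multiplying the first equation of~(\ref{eq:rest}) by $f_{cj}e_c^\T$.

So Lemma~\ref{lem:elim} applies, and its set $V'$ is exactly $D_0$. Extend the matrix by zeros to $V_0$, giving the new elements new heights.
\end{proof}

Fix this value of $t$. For a vector $a$ and a set $S$, we write $a(S) = \sum_{v \in S}a_v$.

\begin{lemma}\label{lem:theta}
Let $a$ lie in the theta body of the graph $X_1$ of $V_0$. Then $a(S) \le 1$ for every block $S$. If equality holds for every block, then $a(D_0) > t + 8$.
\end{lemma}
\begin{proof}
Take vectors as in~(\ref{eq:th}), and write $\eta_A = \sum_{v \in A}\eta_v$. Since a block $S$ is a clique, $\|\eta - \eta_S\|^2 = 1 - a(S)$. This proves the first claim, and we may now assume that $\eta_S = \eta$ for all blocks $S$.

Let $A$ and $A'$ be subsets of blocks $S$ and $S'$. Suppose that every element of $A$ is orthogonal to every element of $S' \setminus A'$, and likewise for $A'$ and $S \setminus A$. Then $\langle \eta_A,\eta_{A'}\rangle$ equals both $\|\eta_A\|^2$ and $\|\eta_{A'}\|^2$, and so
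\begin{equation}\label{eq:same}
\eta_A = \eta_{A'}.
\end{equation}
In particular, all copies of $\frac12\Pi_0$ have the same vector $\eta_0$. Put $\beta = \|\eta_0\|^2$.

Let $P$ be an entry of the magic square. Applying~(\ref{eq:same}) to the eigenspaces of $P$, we see that $\sum_{b \ne e_0}\langle b,Pb\rangle\eta_b$ is the same for all blocks (a) which diagonalize $P$. Call this vector $\Lambda(P)$, and put $\Lambda(\Pi) = \eta - \eta_0$. These ten matrices are a basis of the symmetric $4 \times 4$ matrices, so $\Lambda$ extends linearly. In each block (a), the four matrices $bb^\T$ span the same space as $\Pi$ and three entries of the square. It follows that $\eta_b = \Lambda(bb^\T)$.

For a trine vector $f$, put $\eta_f = \Lambda(ff^\T)$, and let $\eta_f^+$ and $\eta_f^-$ be the vectors of the first two elements of its block (b). By~(\ref{eq:same}) we have $\eta_f^+ + \eta_f^- = \eta_0 + \eta_f$, and so $\|\eta_f^+\|^2 + \|\eta_f^-\|^2 = \beta + \|\eta_f\|^2$. Let $F_1$ and $F_2$ be the sums of $\eta_f$ over the two trines. Then $F_1 \perp F_2$ and $F_1 + F_2 = \frac32(\eta - \eta_0)$. Therefore
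\[\|F_1\|^2 + \|F_2\|^2 = \tfrac94(1-\beta), \qquad \sum_f\|\eta_f\|^2 = \langle \eta, F_1 + F_2\rangle = \tfrac32(1-\beta).\]
Within a trine the three $\eta_f^+$ are mutually orthogonal, as are the three $\eta_f^-$. With sums taken over the $i^\text{th}$ trine, we thus have
\[9\beta + \|F_i\|^2 = \Big\|\sum_f\eta_f^+ + \sum_f\eta_f^-\Big\|^2 \le 2\sum_f\big(\|\eta_f^+\|^2 + \|\eta_f^-\|^2\big) = 6\beta + 2\sum_f\|\eta_f\|^2.\]
Adding the two inequalities gives $6\beta + \frac94(1-\beta) \le 3(1-\beta)$, that is, $\beta \le \frac19$. Finally,
\[a(D_0) = t + \big(6\beta + \tfrac32(1-\beta)\big) + 7(1-\beta) = t + \tfrac{17}{2} - \tfrac52\beta \ge t + 8 + \tfrac29. \qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We first remove the off-diagonal entries of $M^0$ within blocks. Let $V = V_0 \times \mathbb{Z}_5$ be the arrangement made of five copies of $V_0$. Let $n$ be its number of blocks, and put $D = D_0 \times \mathbb{Z}_5$ and $r = 5(t+8)$. Choose $\phi : V_0 \to \mathbb{Z}_5$ injective on every block, and define
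\[M_{(v,i),(w,j)} = \begin{cases} M^0_{v,w} & \text{if } i - \phi(v) = j - \phi(w), \\ 0 & \text{otherwise.} \end{cases}\]
This is a direct sum of five copies of $M^0$, so $\rk M \le r$, and its diagonal is the indicator of $D$. It vanishes on pairs of distinct elements of a block. It is triangular if we order the elements $(v,i)$ by the height of $v$ and break ties arbitrarily.

For each block $S$, let $J_S$ be the matrix with ones on $S \times S$ and zeros elsewhere. This has rank one, and it is triangular with the block number as height. Give each $J_S$ weight $1$ and give $M$ weight $\varepsilon > 0$. Let $\lambda$ be $1 + \varepsilon$ on $D$ and $1$ elsewhere. Then~(\ref{eq:weights}) holds as soon as $\varepsilon M_{v,w}^2 \le 1$ for all $v,w$.

Apply Lemma~\ref{lem:power} to every sequence of $k$ of these matrices, and weight the result by the product of their weights. We obtain matrices fitting $X_k$ which satisfy~(\ref{eq:weights}) for $\lambda(\mathbf{v}) = \prod_s\lambda(v_s)$, with $R \le k|V|(n + \varepsilon r)^k$. Nonadjacent vertices of $X_k$ are nonadjacent in $X_1$ in some coordinate. So the $k^\text{th}$ tensor power of an orthonormal representation of $X_1$ is one of $X_k$. By Lemma~\ref{lem:flat} and~(\ref{eq:dual}),
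\[c_\me(X_k)^2 \le k|V|\big((n + \varepsilon r)T_\varepsilon\big)^k, \qquad T_\varepsilon = \max_{a \in \TH(X_1)}\Big(a(V) - \frac{\varepsilon}{1+\varepsilon}a(D)\Big).\]

We claim that $(n + \varepsilon r)T_\varepsilon < n^2$ for all small $\varepsilon$. If not, then along a sequence $\varepsilon \to 0$ there are points $a \in \TH(X_1)$ with
\[a(V) - \frac{\varepsilon}{1+\varepsilon}a(D) \ge \frac{n^2}{n + \varepsilon r} \ge n - \varepsilon r.\]
Since $a(V) \le n$, these points satisfy $a(V) \ge n - \varepsilon r$ and $a(D) \le (1+\varepsilon)r$. A limit point then has $a(V) = n$ and $a(D) \le r$. But Lemma~\ref{lem:theta}, applied to each of the five copies, gives $a(D) > r$. This proves the claim.

Fixing such an $\varepsilon$, we get $c_\me(X_k) < n^k$ for large $k$. By~(\ref{eq:value}) we may take $Y = X_k$.
\end{proof}

\section{Universal States}

If $\sigma$ is a multiple of a projector, then $c_\sigma \le c_\me$. So one direction of Theorem~\ref{thm:universal} follows from Theorem~\ref{thm:main}. For the other, we will convert copies of $\sigma$ into copies of any given state at the cost of a small amount of communication. Since we allow no error, the conversion has to be exact, and so we cannot discard atypical eigenvalues.

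By restricting to their ranges and scaling, we may assume that $\sigma$ and $\rho$ are positive diagonal matrices of trace one. Throughout this section $\sigma$ is not a scalar matrix, and $\tau = \rho^{\otimes k}$. We regard diagonal matrices as functions on their index sets. A positive diagonal matrix $B$ of the same size as $\tau$ is \emph{$C$-close} if the diagonal entries of $B\tau^{-1}$ are within a factor $C$ of each other.

\begin{lemma}\label{lem:cover}
There is a constant $C_0$, depending only on $\sigma$ and $\rho$, such that the following holds for every $k$ and all large enough $K$. The matrix $\sigma^{\otimes K}$ is a sum of at most $C_0k$ diagonal matrices, each of which is, up to a permutation, a direct sum of $C_0k$-close matrices and a zero matrix.
\end{lemma}
\begin{proof}
Let $H = \sigma^{\otimes K}$ and $q_0 = \sigma_{\max}/\sigma_{\min}$. A \emph{tile} is an injection $\iota$ from the indices of $\tau$ to those of $H$ such that the ratios $H(\iota(y))/\tau(y)$ are within a factor $q_0^2$ of each other. A \emph{packing} is a set of tiles with disjoint images. It suffices to cover the indices of $H$ by $O(k)$ packings, since we can then divide each entry of $H$ equally among the packings which cover it.

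Suppose first that $\sigma$ has only two entries, with ratio $q > 1$. The indices of $H$ are binary strings, and the $N_j = \binom{K}{j}$ strings of weight $j$ have entries proportional to $q^{-j}$. Define the \emph{level} of an index $y$ of $\tau$ to be $\lfloor\log_q(\tau_{\max}/\tau(y))\rfloor$. Let $m_l$ be the number of indices of level $l$, where we consider only levels with $m_l > 0$. The levels are bounded by some integer $L = O(k)$, and we take $L \ge 1$. For any offset $o$, an injection sending each level $l$ to strings of weight $o + l$ is a tile, with ratios within a factor $q$.

We claim that for each $j \in [K-1]$ there is a level $l^*$ such that, for all levels $l$,
\begin{equation}\label{eq:level}
j + l - l^* \in [K-1] \qquad \text{and} \qquad \frac{N_{j+l-l^*}}{m_l} \ge \frac{N_j}{2m_{l^*}}.
\end{equation}
If $j < 4L^2$, take $l^*$ to be the least level. This works because $N_{j+i} \ge N_j\dim\tau$ for $i \in [L]$ once $K$ is large. If $K - j < 4L^2$, take the greatest level. Otherwise put $\theta = (K-j)/j$. For $|i| \le L$ we then have
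\[N_{j+i}/N_j \ge \theta^i\big(1 - \tfrac{1}{4L}\big)^{2L} \ge \theta^i/2,\]
and we take $l^*$ to minimize $\theta^l/m_l$. This proves the claim.

If $K \ge \dim\tau$, the quotients on the left in~(\ref{eq:level}) are at least 1. Rounding down, we find a packing of at least $N_j/(4m_{l^*})$ tiles of offset $j - l^*$. It covers at least a quarter of the strings of weight $j$, and we are free to choose which. So four packings cover weight $j$. These use only weights within $L$ of $j$, and so we can merge packings for values of $j$ which are congruent modulo $2L+1$. To cover the string of weight $0$, substitute it for a string of weight $1$ in some tile, and treat weight $K$ similarly. In total we have used at most $4(2L+1) + 2$ packings.

Now let $\sigma$ have $e$ entries. Take a pair of letters at which $\sigma$ has different values, and consider the strings having at least $K/e$ letters from this pair. Fixing the positions and values of the other letters partitions these strings into binary cubes of dimension at least $K/e$. The previous case applies to each cube, and packings in different cubes can be merged. Every string arises for some pair, namely one containing its most frequent letter. So $O(k)$ packings suffice.
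\end{proof}

The next lemma is a version of the spectral tetris construction of~\cite{CFMWZ}. We say that two intervals \emph{overlap} if their intersection has positive length.

\begin{lemma}\label{lem:split}
Let $A$ and $B$ be positive diagonal matrices of trace one, and let $J \ge 2$ be an integer. Cut $[0,1]$ into intervals whose lengths are the entries of $A$, in any order, and do the same for $B$. Suppose that $\beta/J \le \alpha \le \beta/2$ whenever an $A$-interval of length $\alpha$ overlaps a $B$-interval of length $\beta$. Then $A$ is a sum of $2J$ positive semidefinite matrices, each having the same nonzero eigenvalues as $B/(2J)$, with multiplicity.
\end{lemma}
\begin{proof}
Let $I_1, I_2, \ldots$ be the $A$-intervals from left to right, and index $A$ accordingly. Cut each $B$-interval into $J$ equal parts. Since $\alpha \ge \beta/J$, each part $P$ overlaps at most two $A$-intervals, and these are consecutive. Define
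\[v_P^\pm = \sum_s(\pm1)^s\sqrt{|P \cap I_s|/2}\;e_s.\]
Then $v_P^+(v_P^+)^\T + v_P^-(v_P^-)^\T$ is diagonal with entries $|P \cap I_s|$, and the sum of these matrices over all parts is $A$.

The gap between the $j^\text{th}$ parts of two $B$-intervals is at least half the length of the shorter interval. So no $A$-interval overlaps both. Hence, for fixed $j$ and a fixed sign, the vectors of the $j^\text{th}$ parts have disjoint supports. Their squared norms are the entries of $B/(2J)$, so these $2J$ groups of vectors give the required matrices.
\end{proof}

It remains to check that the intervals of a close matrix line up with those of $\tau$. A similar transport distance between spectra governs approximate conversion in~\cite{CH}.

\begin{lemma}\label{lem:close}
There is a constant $\gamma$, depending only on $\sigma$ and $\rho$, such that the following holds for every integer $g \ge 2$ and every large enough multiple $k$ of $g$. There is a $K'$ such that, for every $C_0k$-close matrix $B$, the matrix $B \otimes \sigma^{\otimes K'}$ is a sum of at most $e^{\gamma k/g}$ positive semidefinite matrices, each having the same nonzero eigenvalues as a multiple of $\tau$.
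\end{lemma}
\begin{proof}
Put $C = C_0k$ and scale $B$ to have trace one. Then $B$ and $\tau$ are probability distributions with $1/C \le B/\tau \le C$. Under $\tau$, the variable $S(y) = -\ln\tau(y)$ is a sum of $k$ independent terms, each lying in an interval of some fixed length $\omega \ge 1$. Put $\Delta = \omega k/g$. We claim that for every real $s$,
\begin{equation}\label{eq:grow}
\tau(S \le s + \Delta) \ge C\,\tau(S \le s) \qquad \text{or} \qquad \tau(S > s) \ge C\,\tau(S > s + \Delta).
\end{equation}

Suppose that $s + \Delta/2$ is at most the mean of $S$, and let $F = \{S \le s\}$. By Hoeffding's inequality~\cite{Hoef}, $\tau(F) \le e^{-k/(2g^2)}$. Split the $k$ coordinates into $g$ equal groups. Let $F_j$ be the set of strings which agree with some member of $F$ outside the $j^\text{th}$ group, so that $F_j \subseteq \{S \le s + \Delta\}$. The Loomis--Whitney inequality for product measures~\cite{Fin} states that $\tau(F)^{g-1} \le \prod_j\tau(F_j)$. Hence
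\[\tau(S \le s + \Delta) \ge \tau(F)^{1-1/g} \ge e^{k/(2g^3)}\tau(F) \ge C\,\tau(F)\]
for large $k$. If $s + \Delta/2$ exceeds the mean, the same argument applied to $\{S > s + \Delta\}$ gives the second alternative.

Either alternative in~(\ref{eq:grow}) implies both
\[B(S \le s + \Delta) \ge \tau(S \le s) \qquad \text{and} \qquad \tau(S \le s + \Delta) \ge B(S \le s).\]
Arrange the intervals of $B$ and of $\tau$ in order of increasing $S$. By these inequalities, the values of $S$ on overlapping intervals differ by at most $\Delta$. Their lengths are therefore within a factor $\Gamma = Ce^\Delta$ of each other.

Let $K'$ be the least integer with $\sigma_{\max}^{K'} \le 1/(2\Gamma)$, and subdivide each interval of $B$ in the proportions of $\sigma^{\otimes K'}$. Then Lemma~\ref{lem:split} applies to $B \otimes \sigma^{\otimes K'}$ and $\tau$, with $J = \lceil\Gamma\sigma_{\min}^{-K'}\rceil$. We have $\ln(2J) = O(\ln\Gamma)$, with a constant depending only on $\sigma$, and $\ln\Gamma \le 2\omega k/g$ for large $k$.
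\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
It remains to show that $c_\sigma(X) \ge c^*(X)$ when $\sigma$ has two distinct nonzero eigenvalues. If $X$ is complete then both sides are 1, so assume that it is not. Let $\rho$ support a code for $X^{\boxtimes\ell}$ with $m$ messages. Then $\tau$ supports a code for $X^{\boxtimes\ell k}$ with $m^k$ messages.

Let $\kappa(A)$ be the least $J$ such that $A$ supports a code with $m^k$ messages for $X^{\boxtimes\ell k} \boxtimes \overline{K_J}$, or $\infty$ if there is none. Thus $\kappa(\tau) = 1$, and $\kappa$ is unchanged by scaling, unitary conjugation and padding with zeros. Taking direct sums of codes gives $\kappa(A \oplus A') \le \max\{\kappa(A),\kappa(A')\}$. Placing two codes on disjoint sets of copies of $X^{\boxtimes\ell k}$ gives $\kappa(A + A') \le \kappa(A) + \kappa(A')$. By Lemmas~\ref{lem:cover} and~\ref{lem:close},
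\[J := \kappa\big(\sigma^{\otimes(K+K')}\big) \le C_0k\,e^{\gamma k/g}.\]
As $X$ is not complete, $\overline{K_J}$ is an induced subgraph of $X^{\boxtimes\lceil\log_2J\rceil}$. Therefore
\[c_\sigma(X) \ge m^{k/(\ell k + \lceil\log_2J\rceil)}.\]
Letting $k \to \infty$ and then $g \to \infty$ gives $c_\sigma(X) \ge m^{1/\ell}$. Since the original code was arbitrary, $c_\sigma(X) \ge c^*(X)$.
\end{proof}

\section{Discussion}

We have seen that strong and weak $\cpsd$-homomorphisms remain different after regularization, and that both the measurements and the state contribute to the difference. Together with~\cite{Li}, this shows that each of the inequalities
\[c_q \le c_\me \le c^* \le \vartheta\]
is strict for some graph. The two conjectures which were shown to be incompatible in~\cite{LZ} are therefore both false.

\subsection{Open Questions}

Our graphs are very large, and the exponent $\delta$ which they give is very small. We do not know whether $\log c^*(X)/\log c_q(X)$ is bounded over non-complete graphs, or even whether $c^*$ is bounded by some function of $c_q$. The obstacle in our construction is that almost all of the blocks are magic bases, and these give no saving in rank.

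It would also be interesting to find a small example. Is there a familiar graph, perhaps a strongly regular one, for which $c_q < c^*$?

Finally, the proof of Theorem~\ref{thm:universal} uses exponentially many copies of $\sigma$ in terms of the block length. How many are really needed?

\end{document}
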